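\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\hth}{\hat{\bm{\theta}}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}_n}
\newcommand{\nmax}{n_{\max}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}

\title{A Short Proof of the $\ell_\infty$-Bounds for the Regularized BTL MLE\\
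under General Comparison Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shrotriya and Rinaldo bounded the $\ell_\infty$ and $\ell_2$ errors of the
regularized maximum likelihood estimator (MLE) in the Bradley-Terry-Luce (BTL)
model on an arbitrary connected comparison graph. Their proof runs an induction
along $n+1$ coupled gradient descent sequences. We give a direct proof of about
one page. The likelihood equations form a weighted Laplacian system for the
error. Testing this system against the error, and reading one of its rows, shows
that the $\ell_\infty$ error $M$ satisfies $M\le\varepsilon(1+2M)$ for a small
explicit $\varepsilon$. The theorem follows by solving for $M$. No iteration,
leave-one-out construction or preliminary localization is needed. The argument
also replaces the factor $e^{2\kappa_E}\nmax/\nmin$ in the original bound by its
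square root, removes two technical hypotheses, and extends to the unregularized
MLE.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ranking built from estimated scores is reliable only if every score is
accurate. Entrywise error bounds are therefore central to the theory of ranking
from pairwise comparisons. The standard setting is the BTL model
\citep{bradley1952,luce1959}. Each of $n\ge2$ items has an unknown score
$\theta_i^*$, comparisons are independent, and
\[
 p_{ij}:=\mathbb{P}(i\text{ beats }j)=\psi(\theta_i^*-\theta_j^*),
 \qquad \psi(x):=\frac1{1+e^{-x}} .
\]
Only differences of scores matter, so we normalize $\sum_i\theta_i^*=0$.

\head{General pairwise comparison graphs}
The pairs that are compared are the edges of a simple graph
$\mathcal G=([n],E)$. \citet[Theorem~1]{li2022} bounded the $\ell_\infty$ error
of the regularized MLE for every connected $\mathcal G$, in terms of its
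algebraic connectivity, its extreme degrees and the gaps between scores.

\head{Core question of interest}
The curvature of the likelihood decays as the parameter moves away from the
truth. A curvature bound thus seems to require the very $\ell_\infty$ bound one
is trying to prove. Much of the length of the original proof comes from avoiding
this circularity.

\begin{tcolorbox}
\itshape \textbf{Core question:} Can the bounds of \citet{li2022} be read
directly from the likelihood equations, without first confining the estimator to
a neighborhood of the truth?
\end{tcolorbox}

\head{Relevant and related literature}
Uniform consistency of the MLE was proved by \citet{simons1999} for complete
graphs and by \citet{yan2012} for dense graphs. For Erd\H{o}s-R\'enyi graphs,
\citet{chen2019} and \citet{chen2022} obtained the optimal rate by leave-one-out
arguments, which \citet{li2022} adapted to fixed graphs. Other approaches to
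general graphs use chaining \citep{han2023} or preconditioned gradient descent
\citep{chen2023,yang2024}. Most recently, \citet{han2026} and \citet{yang2026}
proved bounds for the unregularized MLE that involve no degree ratio. We compare
with these works in Section~\ref{sec:comparison}.

Each ingredient of our proof has a precedent. Examining the likelihood equation
at an item with extreme error goes back to \citet{simons1999} and
\citet{yan2012}. Passing from an $\ell_2$ bound to a single coordinate appears in
\citet{chen2015} and, for the leave-one-out iterates, in \citet{li2022}. The
averaged Hessian is used by \citet{chen2019}, \citet{li2022} and \citet{han2026}.
Our lower bound on it is the self-concordance estimate of \citet{bach2010}, in
the form used by \citet{faury2020}; \citet{bong2022} exploit the same slow loss
of curvature for the $\ell_2$ error in the BTL model. The Gaussian averaging in
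Lemma~\ref{lem:noise} is the method of \citet{hsu2012}. What we add is the
observation that these pieces close up into a single linear inequality for the
error.

\head{Contributions}
\begin{itemize}
\item \textbf{A short proof:} We prove both bounds of \citet[Theorem~1]{li2022}.
Beyond calculus and linear algebra, the only outside result used is Hoeffding's
lemma.
\item \textbf{A stronger statement:} The constants are explicit, the leading
factor is smaller, and the lower bound on the penalty and the upper bound on the
sample size are dropped.
\item \textbf{Extension to the unregularized MLE:} Existence and the same error
bounds follow by letting the penalty tend to zero.
\end{itemize}

\head{Organization of the paper}
Section~\ref{sec:upper} states the results and relates them to earlier work, and
Section~\ref{sec:discussion} discusses the scope of the method. The complete
proof is in Appendix~\ref{app:proof}.

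\head{Notation}
Vectors are bold, $\one$ is the all-ones vector, and $\mathbf e_i$ is the $i$-th
standard basis vector. We write $j\sim i$ if $\{i,j\}\in E$. A sum over $E$
counts each edge once. The symbols $\lesssim$ and $\asymp$ hide constant factors.

\section{Upper bounds}\label{sec:upper}

Let $n_i$ be the degree of item $i$, and let $\nmin$ and $\nmax$ be the smallest
and largest degrees. The algebraic connectivity $\lambda_2$ is the second
smallest eigenvalue of the graph Laplacian. It is positive when $\mathcal G$ is
connected, and
\begin{equation}\label{eq:gap}
 \sum_{\{i,j\}\in E}(x_i-x_j)^2\ \ge\ \lambda_2\|\bx\|_2^2
 \qquad\text{whenever }\one^\top\bx=0 .
\end{equation}
Each pair in $E$ is compared $L$ times, and $\bar y_{ij}=1-\bar y_{ji}$ is the
fraction of these comparisons won by $i$. For $\rho>0$, the regularized MLE
$\hth_\rho$ minimizes
\[
 \ell_\rho(\bth):=-\sum_{\{i,j\}\in E}
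 \bigl[\bar y_{ij}\log\psi(\theta_i-\theta_j)+\bar y_{ji}\log\psi(\theta_j-\theta_i)\bigr]
 +\frac\rho2\|\bth\|_2^2
\]
subject to $\one^\top\bth=0$. The score gaps enter through
$\kappa:=\max_{i,j}|\theta_i^*-\theta_j^*|$ and
$\kappa_E:=\max_{\{i,j\}\in E}|\theta_i^*-\theta_j^*|$.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be connected, and define
\[
 \Delta_\rho:=\frac{e^{\kappa_E}}{\lambda_2}\sqrt{\frac{\nmax}{\nmin}}
 \left(\sqrt{\frac nL}+\rho\kappa\sqrt{\frac n{\nmax}}\right)
 +\frac{e^{\kappa_E}}{\lambda_2}\sqrt{\frac{\nmax\log n}{L}} .
\]
With probability at least $1-2n^{-4}$, simultaneously for all $\rho>0$ with
$\Delta_\rho\le1/128$,
\begin{equation}\label{eq:main}
 \|\hth_\rho-\bth^*\|_\infty\le64\,\Delta_\rho,
 \qquad
 \|\hth_\rho-\bth^*\|_2\le32\,\frac{e^{\kappa_E}}{\lambda_2}
 \left(\sqrt{\frac{\nmax n}{L}}+\rho\kappa\sqrt n\right).
\end{equation}
\end{theorem}

In outline, the error $\bu=\hth_\rho-\bth^*$ solves a Laplacian system whose edge
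weights are all at least $w=e^{-\kappa_E}/(4+8\|\bu\|_\infty)$. The spectral gap
bounds $w\|\bu\|_2$. The row of the system at which $|u_i|$ is largest then
bounds $w\|\bu\|_\infty$. Since $1/w$ is affine in $\|\bu\|_\infty$, this last
inequality can be solved.

The original theorem follows by comparing terms.

\begin{corollary}[{\citealp[Theorem~1]{li2022}}]\label{cor:lsr}
Let $\mathcal G$ be connected, $\rho>0$ and $r:=\max\{\kappa_E+\log\kappa,\,0\}$.
Suppose that
\[
 R_\rho:=\frac{e^{2\kappa_E}}{\lambda_2}\frac{\nmax}{\nmin}
 \left(\sqrt{\frac{n+r}L}+\rho\kappa\sqrt{\frac n{\nmax}}\right)
 +\frac{e^{\kappa_E}}{\lambda_2}\sqrt{\frac{\nmax(\log n+r)}{L}}
\]
is at most $1/128$. Then, with probability at least $1-2n^{-4}$,
\[
 \|\hth_\rho-\bth^*\|_\infty\lesssim R_\rho,\qquad
 \|\hth_\rho-\bth^*\|_2\lesssim\frac{e^{\kappa_E}}{\lambda_2}
 \left(\sqrt{\frac{\nmax(n+r)}{L}}+\rho\kappa\sqrt n\right).
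\]
If $\rho=c_\rho\kappa^{-1}\sqrt{\nmax/L}$ for a constant $c_\rho>0$, both bounds
hold with the terms containing $\rho$ deleted.
\end{corollary}

\head{Interpretation of key terms}
\begin{itemize}
\item The second term of $\Delta_\rho$ is the noise in one likelihood equation.
The first term is the influence of the errors at the neighboring items, together
with the bias from the penalty.
\item The factor $e^{\kappa_E}$ appears only once. At an extreme item all terms
of the equation have the same sign, so every weight can be replaced by the same
lower bound $w$. This is also what closes the argument. A bound proportional to
$1/w^2$ would give a quadratic inequality, which does not exclude a large error.
\item The quantity $r$ is absent from Theorem~\ref{thm:main}. In the original
proof it pays for a union bound over gradient descent steps.
\end{itemize}

\begin{remark}\label{rem:conditions}
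\citet{li2022} also assume
$\rho\ge c_\rho\kappa^{-2}e^{-2.5\kappa_E}n^{-4}\nmax^{1/2}$ and
$L\le n^8e^{5\kappa_E}\max\{1,\kappa\}$. Neither condition is needed here. They
write $r=\kappa_E+\log\kappa$ without the positive part, which makes a difference
only if $\kappa<1$. Some such convention is necessary: otherwise $\log n+r$ can
be negative, and the $\ell_\infty$ bound can fail when it is zero.
Appendix~\ref{app:r} shows this. It also shows that Theorem~\ref{thm:main} gives
the bounds exactly as printed whenever $\kappa\ge n^{\delta-1}$ for a fixed
$\delta>0$.
\end{remark}

\subsection{Comparison to other work}\label{sec:comparison}

Table~\ref{tab:compare} lists the devices used by the closest proofs. To our
knowledge, the original argument is the only earlier proof of
Corollary~\ref{cor:lsr}. It uses eight lemmas to propagate four inequalities
through about $\kappa^2e^{3\kappa_E}n^6$ gradient steps. Leave-one-out sequences
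usually serve to make the errors at the neighbors of an item independent of that
item's comparisons. In \citet{li2022}, however, those errors are bounded by the
Cauchy-Schwarz inequality, which needs no independence. We apply the same
inequality to the estimator itself.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|c|p{9.2cm}}
\hline
\textbf{Reference} & \textbf{Penalty} & \textbf{Main devices}\\
\hline\hline
\citet{li2022} & $\rho>0$ & Gradient descent, $n$ leave-one-out sequences,
induction, covering nets\\
\citet{chen2023} & $\rho=0$ & Induction along preconditioned gradient descent,
under a compatibility condition\\
\citet{han2026} & $\rho=0$ & Surrogate likelihood, one preconditioned step, an
$\ell_1$ estimate for voltages\\
\citet{yang2026} & $\rho=0$ & A contraction estimate for all level sets of the
error, iterated $O(\log n)$ times\\
\textbf{This paper} & $\rho\ge0$ & One inner product and one row of the
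likelihood equations\\
\hline
\end{tabular}
\caption{Proofs of $\ell_\infty$ bounds for the MLE on general graphs.}
\label{tab:compare}
\end{table}

The later papers prove different statements. In our notation, \citet{yang2026}
obtain the rate $e^{\kappa}\log^{3/2}n/\sqrt{\lambda_2L}$ when
$\lambda_2L\gtrsim e^{2\kappa}\log n$. For bounded $\kappa$ and
$\lambda_2L/\log^2n\to\infty$, \citet{han2026} obtain an effective resistance
term plus a remainder of order $\log^2n/(\lambda_2L)$. These bounds can be much
smaller than $\Delta_\rho$ on sparse or irregular graphs. They do not contain
Corollary~\ref{cor:lsr}, because they concern $\rho=0$ and depend exponentially
on $\kappa$ rather than on $\kappa_E$.

\subsection{Special cases of graph topologies}\label{sec:special}

Suppose that $\nmin\asymp\nmax\asymp\lambda_2\asymp d$ and
$\rho\kappa\lesssim\sqrt{d/L}$. Then
\[
 \Delta_\rho\asymp e^{\kappa_E}\left(\sqrt{\frac{n}{d^2L}}+\sqrt{\frac{\log n}{dL}}\right),
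\]
and the $\ell_2$ bound in \eqref{eq:main} is of order
$e^{\kappa_E}\sqrt{n/(dL)}$. This covers complete graphs and balanced complete
bipartite graphs, with $d=n$. It also covers Erd\H{o}s-R\'enyi graphs with $np$
at least a large multiple of $\log n$, which have these properties with $d=np$
with high probability \citep{chen2019}. In that case we recover the
corresponding corollary of \citet{li2022}, with $e^{\kappa_E}$ in place of
$e^{2\kappa_E}$.

\section{Discussion}\label{sec:discussion}

The bounds of \citet{li2022} are deterministic consequences of two norm
estimates for the gradient of the likelihood at the truth. The price of so short
an argument is the Cauchy-Schwarz step, which allows all of the $\ell_2$ error
to sit on the neighbors of one item. It produces the term $\sqrt{n/(d^2L)}$
above, which is also present in the original bound and dominates when
$d\ll n/\log n$. Removing that term requires finer arguments, such as those of
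\citet{chen2019}, \citet{han2026} or \citet{yang2026}.

\appendix
\section{Appendix}

Appendix~\ref{app:proof} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:lsr}. The other two parts are supplements on which that proof
does not depend: Appendix~\ref{app:r} supports Remark~\ref{rem:conditions}, and
Appendix~\ref{app:vanilla} treats $\rho=0$.

\subsection{Proof in Section 2}\label{app:proof}

Put $\sigma:=\sqrt{\nmax/L}$, and define the noise vector $\bxi$ by
$\xi_i:=\sum_{j\sim i}(\bar y_{ij}-p_{ij})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Lemma~\ref{lem:noise} below, which does not depend on
$\rho$. Fix $\rho>0$ with $\Delta_\rho\le1/128$, and set
\[
 \bu:=\hth_\rho-\bth^*,\qquad M:=\|\bu\|_\infty,\qquad \bb:=\bxi-\rho\bth^* .
\]
Since $\bth^*$ is centered, $\|\bth^*\|_\infty\le\kappa$. The lemma therefore
gives
\begin{equation}\label{eq:b}
 \|\bb\|_2\le4\sqrt n\,(\sigma+\rho\kappa),\qquad
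 \|\bb\|_\infty\le4\sigma\sqrt{\log n}+\rho\kappa .
\end{equation}

\textbf{Step 1.} Write the likelihood equations as a linear system.

The function $\ell_\rho$ is strongly convex, so it has a unique minimizer on
$\R^n$. This minimizer solves
$\sum_{j\sim i}[\psi(\theta_i-\theta_j)-\bar y_{ij}]+\rho\theta_i=0$ for all $i$.
Summing over $i$ shows that it is centered, so it equals $\hth_\rho$. By the
fundamental theorem of calculus, these equations read
\begin{equation}\label{eq:system}
 \sum_{j\sim i}w_{ij}(u_i-u_j)+\rho u_i=b_i,
 \qquad
 w_{ij}:=\int_0^1\psi'\bigl(\theta_i^*-\theta_j^*+s(u_i-u_j)\bigr)\,ds .
\end{equation}
The derivative $\psi'(x)=e^{-|x|}/(1+e^{-|x|})^2$ is even and at least
$e^{-|x|}/4$. Hence, on every edge,
\begin{equation}\label{eq:w}
 w_{ij}=w_{ji}\ \ge\ \frac{e^{-\kappa_E}}4\int_0^1e^{-2Ms}\,ds
 \ \ge\ \frac{e^{-\kappa_E}}{4(1+2M)}=:w .
\end{equation}
The last step is $(1-e^{-t})/t\ge1/(1+t)$ for $t>0$, which restates
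$e^t\ge1+t$.

\medskip
\textbf{Step 2.} Bound $w\|\bu\|_2$ and $wM$.

Multiply \eqref{eq:system} by $u_i$ and sum over $i$. As $\one^\top\bu=0$,
\eqref{eq:gap} and \eqref{eq:w} give
\[
 w\lambda_2\|\bu\|_2^2\le\sum_{\{i,j\}\in E}w_{ij}(u_i-u_j)^2+\rho\|\bu\|_2^2
 =\bb^\top\bu\le\|\bb\|_2\|\bu\|_2 ,
\]
and so
\begin{equation}\label{eq:l2}
 w\|\bu\|_2\le\|\bb\|_2/\lambda_2 .
\end{equation}
Now choose $i$ with $|u_i|=M$. We may assume $u_i=M$, because $(-\bu,-\bb)$
satisfies the linear system with the same weights. Every term on the left of row
$i$ of \eqref{eq:system} is then nonnegative. By \eqref{eq:w} and
Cauchy-Schwarz,
\[
 \|\bb\|_\infty\ \ge\ w\sum_{j\sim i}(M-u_j)\ \ge\ n_i\,wM-\sqrt{n_i}\,w\|\bu\|_2 .
\]
Taking $\bx=\mathbf e_i-\one/n$ in \eqref{eq:gap} gives
$n_i\ge(1-1/n)\lambda_2\ge\lambda_2/2$ \citep{fiedler1973}. Dividing by $n_i$ and
using \eqref{eq:l2}, we obtain
\begin{equation}\label{eq:linf}
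 wM\le\frac1{\lambda_2}\left(2\|\bb\|_\infty+\frac{\|\bb\|_2}{\sqrt{\nmin}}\right).
\end{equation}

\textbf{Step 3.} Solve for $M$.

Insert \eqref{eq:b} into \eqref{eq:linf}. Since $n\ge\nmin$,
\[
 wM\le\frac8{\lambda_2}\left(\sigma\sqrt{\log n}
 +\sqrt{\frac n{\nmin}}\,(\sigma+\rho\kappa)\right)=8e^{-\kappa_E}\Delta_\rho .
\]
By the definition of $w$ and the assumption $\Delta_\rho\le1/128$, this says
\[
 M\le32\Delta_\rho(1+2M)\le32\Delta_\rho+M/2 .
\]
Thus $M\le64\Delta_\rho$, which is the first bound in \eqref{eq:main}. In
particular $M\le1/2$, so $1/w\le8e^{\kappa_E}$. The second bound now follows
from \eqref{eq:l2} and \eqref{eq:b}.
\end{proof}

\begin{lemma}\label{lem:noise}
With probability at least $1-2n^{-4}$, we have $\|\bxi\|_2\le4\sigma\sqrt n$ and
$\|\bxi\|_\infty\le4\sigma\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Hoeffding's lemma \citep{hoeffding1963} states that
$\E e^{s(X-\E X)}\le e^{s^2/8}$ for every $[0,1]$-valued $X$ and every real $s$.
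For $\ba\in\R^n$ we have
$\ba^\top\bxi=\sum_{\{i,j\}\in E}(a_i-a_j)(\bar y_{ij}-p_{ij})$. The comparisons
are independent and $(a_i-a_j)^2\le2a_i^2+2a_j^2$, so
\[
 \E\,e^{\ba^\top\bxi/\sigma}
 \le\exp\Bigl(\frac1{8L\sigma^2}\sum_{\{i,j\}\in E}(a_i-a_j)^2\Bigr)
 \le e^{\|\ba\|_2^2/4}.
\]
Fix $S\subseteq[n]$. Average this inequality over $\ba$ having independent
standard normal entries on $S$ and zeros elsewhere. A standard normal $g$ has
$\E e^{tg}=e^{t^2/2}$ and $\E e^{g^2/4}=\sqrt2$, whence
\[
 \E\exp\Bigl(\frac1{2\sigma^2}\sum_{i\in S}\xi_i^2\Bigr)\le2^{|S|/2}\le e^{|S|/2}.
\]
By Markov's inequality, $\sum_{i\in S}\xi_i^2\le\sigma^2(|S|+10\log n)$ except
with probability at most $n^{-5}$. Apply this to $S=[n]$ and to the $n$
singletons. For $n\ge2$ we have $n+10\log n\le16n$, $1+10\log n\le16\log n$ and
$(n+1)n^{-5}\le2n^{-4}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lsr}]
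Since $r\ge0$ and $e^{\kappa_E}\sqrt{\nmax/\nmin}\ge1$, we have
$\Delta_\rho\le R_\rho\le1/128$. Theorem~\ref{thm:main} then gives both bounds.
If $\rho=c_\rho\kappa^{-1}\sqrt{\nmax/L}$, each term containing $\rho$ is at most
$c_\rho$ times the other term in its bracket.
\end{proof}

\subsection{Negative values of \texorpdfstring{$r$}{r}}\label{app:r}

In this part only, let $r=\kappa_E+\log\kappa$ without the positive part. If
$\kappa\ge n^{\delta-1}$ with $0<\delta\le1$, then $\log n+r\ge\delta\log n$ and
$n+r\ge\delta n$. Hence $\Delta_\rho\le\delta^{-1/2}R_\rho$, and
Corollary~\ref{cor:lsr} holds with constants depending on $\delta$.

The restriction on $\kappa$ cannot simply be dropped. Take the complete graph,
$L=\rho=1$, and scores with $\kappa e^\kappa=1/n$. Then $\log n+r=0$ and
$R_\rho\asymp n^{-1/2}$, and all hypotheses of \citet[Theorem~1]{li2022} hold for
large $n$. Since $w_{1j}\le1/4$, the first row of \eqref{eq:system} gives
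$|\xi_1|-\kappa\le|b_1|\le nM$. All $p_{1j}$ tend to $1/2$ uniformly, so
$\xi_1/\sqrt n$ converges in distribution to $N(0,1/4)$. For every constant $C$,
the probability that $M>Cn^{-1/2}$ therefore stays bounded away from zero.

\subsection{Upper bound for the unregularized MLE}\label{app:vanilla}

\begin{corollary}
If $\mathcal G$ is connected and $\Delta_0<1/128$, then with probability at least
$1-2n^{-4}$ the function $\ell_0$ has a unique centered minimizer $\hth_0$, and
\eqref{eq:main} holds with $\rho=0$.
\end{corollary}

\begin{proof}
On the event of Theorem~\ref{thm:main}, the bounds \eqref{eq:main} hold for all
sufficiently small $\rho>0$. Hence $\hth_\rho$ has a limit point $\hth_0$ as
$\rho\downarrow0$. This point is centered, obeys \eqref{eq:main} with $\rho=0$,
and satisfies $\nabla\ell_0(\hth_0)=\mathbf 0$ by continuity. The Hessian of
$\ell_0$ is a Laplacian of the connected graph $\mathcal G$ with positive
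weights. So $\ell_0$ is strictly convex on the centered vectors, and $\hth_0$ is
its unique minimizer there.
\end{proof}

\end{document}
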